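# A short proof of the Kirby-diagram formula for the $G$-crossed state sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bärenz expressed Cui's 4-manifold state sum for a $G$-crossed braided spherical fusion category $\mathcal C$ in terms of Kirby diagrams with 3-handles. We give a short proof in which no move is ever applied to a $G$-labelled diagram. On any fixed handle decomposition, Bärenz's sum is the expansion into direct summands of an ordinary ribbon-graph evaluation in the equivariantisation $\mathcal C^G$. The proof also shows that Cui's invariant is $|G|^{-\chi}$ times the Crane–Yetter invariant of $\mathcal C^G$.

## 1. Introduction

Let $G$ be a finite group and $\mathcal C=\bigoplus_{g}\mathcal C_g$ a $G$-crossed braided spherical fusion category over $\mathbb C$. Thus $G$ acts by pivotal tensor autoequivalences $X\mapsto{}^gX$, which conjugate degrees and preserve a crossed braiding
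$$c_{X,Y}\colon X\otimes Y\to{}^gY\otimes X\qquad(X\in\mathcal C_g).$$
The grading need not be faithful. Write $d(X)$ for dimensions and put $D=\dim\mathcal C=\sum_Xd(X)^2$. Sums over objects always run over isomorphism classes of simple objects.

Cui [5] defined a state sum $Z_{\mathcal C}$ on triangulations, and Bärenz [1] defined a number $I_{\mathcal C}$ on Kirby diagrams with 3-handles. Both definitions are recalled below. For the trivial group, $\mathcal C$ is a ribbon fusion category and $Z_{\mathcal C}$ is the Crane–Yetter state sum $CY_{\mathcal C}$ [4].

**Theorem.** *Let $M$ be a closed, connected, oriented smooth 4-manifold. For every Kirby diagram with 3-handles $K$ of $M$ and every smooth triangulation $\mathcal T$ of $M$ with ordered vertices,*
$$I_{\mathcal C}(K)=|G|\,D^{1-\chi(M)}\,Z_{\mathcal C}(M;\mathcal T).\tag{1}$$
*In particular, both sides depend only on $M$. Moreover, for the ribbon fusion category $\mathcal C^G$,*
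$$I_{\mathcal C}(M)=I_{\mathcal C^G}(M),\qquad Z_{\mathcal C}(M)=|G|^{-\chi(M)}\,CY_{\mathcal C^G}(M).\tag{2}$$

### Previous proofs

Formula (1) is the main theorem of [1]. The case of the trivial group goes back to Roberts [12], Crane–Kauffman–Yetter [4] and Bärenz–Barrett [2]. The proof in [1] requires:

1. a Kirby calculus for diagrams containing the attaching spheres of 3-handles;
2. isotopy invariance of the evaluation of such diagrams, including moves for folds and cusps of surfaces;
3. a graded sliding lemma, and invariance under seven kinds of slide and two cancellations;
4. a comparison with the state sum through connected sums with copies of $S^1\times S^3$.

Triangulation independence of $Z_{\mathcal C}$ was proved with Pachner moves by Cui, and more generally by Douglas–Reutter [6]. Walker [17] relates state sums to handle decompositions in great generality. His approach assumes a string-diagram calculus for a higher category and constructs an extended field theory from it.

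### What is new

We replace all the $G$-crossed invariance arguments by one identity on a fixed diagram (§3). Items 1, 2 and 4 disappear. Of item 3, only the classical ungraded argument for 1- and 2-handles remains.

Formula (2) is a by-product, and I have not found it in the literature. It shows that on closed manifolds Cui's invariants, which in [5] were expected to differ from all earlier ones, are Crane–Yetter invariants up to an Euler factor.

In §2 we define a number $W_{\mathcal C}(H)$ for any drawn handle decomposition $H$, so that $I_{\mathcal C}(K)=|G|D\,W_{\mathcal C}(K)$ by definition. We then prove three statements.

**Proposition A.** $W_{\mathcal C}(H)=W_{\mathcal C^G}(H)$, *and* $\dim\mathcal C^G=|G|D$.

**Proposition B.** *For a ribbon fusion category $\mathcal B$, the number $W_{\mathcal B}(H)$ depends only on $M$.*

**Proposition C.** *The handle decomposition dual to $\mathcal T$ has a drawing $H_{\mathcal T}$ with $Z_{\mathcal C}(M;\mathcal T)=D^{\chi(M)}W_{\mathcal C}(H_{\mathcal T})$.*

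*Proof of the Theorem.* By A and B, $W_{\mathcal C}(K)=W_{\mathcal C}(H_{\mathcal T})$, so C gives (1). The first formula in (2) is A for $H=K$. The second follows from A, and from C applied to both $\mathcal C$ and $\mathcal C^G$. ∎

Proposition A is the new step. Proposition B is classical, and Proposition C compares two definitions; we prove both in full. No result of [1], and no invariance theorem for a state sum, is used.

### Standard facts used

- $\mathcal C$ is equivalent to a strict $G$-crossed category (Müger; see [5, Theorem 2.3]). We therefore suppress coherence isomorphisms, including ${}^g(X^*)\cong({}^gX)^*$.
- The equivariantisation, described in §3, is a braided fusion category [7, §4.4]; see also [10]. A spherical braided fusion category is ribbon, and a fusion category over $\mathbb C$ has nonzero dimension [8, §§8.10, 7.21].
- The Reshetikhin–Turaev evaluation of ribbon graphs coloured by a ribbon category is an isotopy invariant [15, Chapter I].
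- Two handle decompositions of $M$ are related by isotopies, handle slides, and births or deaths of cancelling pairs in a small ball away from the other handles (Cerf; see [9, Theorem 4.2.12 and §5.1]).
- Thickening the dual cells of a triangulation gives a handle decomposition [13, Chapter 6]. As usual in dimension four, we pass freely between PL and smooth handles.
- We also use Wirtinger's presentation for the complement of a graph in $S^3$, and Alexander's theorem that a smooth 2-sphere splits $S^3$ into two balls.

Colouring diagrams by $G$-bundles on their complements is Turaev's idea [16]. That equivariantisation corresponds to summing over bundles is familiar from three-dimensional orbifold theory [14].

## 2. The sum attached to a handle decomposition

### Drawings

Let $H$ be a handle decomposition of $M$ with $k_j$ handles of index $j$. Any number of 0-handles and 4-handles is allowed. Let $M_j$ be the union of the handles of index at most $j$, and orient the attaching circles of the 2-handles.

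The boundary $S^3$ of each 0-handle contains a thickened graph. Its vertices are the feet of the 1-handles, and its strands are the pieces of the attaching circles. A *drawing* of $H$ is a generic diagram of each of these graphs, seen from a point of $S^3$ called the *eye*. We use the usual conventions:

- strands meet each foot on its equator;
- the two feet of a 1-handle are identified by a reflection preserving the equator and the north pole, which faces the eye;
- the 2-handles have the blackboard framing.

Cutting the strands at undercrossings divides them into *arcs*. Write $f(q)$ for the 2-handle containing an arc $q$.

Put $N=\partial M_2$, and let $\Sigma\subset N$ be the union of the attaching spheres of the 3-handles. Turning the 3- and 4-handles upside down shows that $N$ is connected and that $N\setminus\Sigma$ consists of $k_4$ punctured 3-spheres.

Let $P\subset N$ be the union of:

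- the eyes;
- for each 1-handle, the segment along it joining the two north poles;
- for each 2-handle, the parallel copy of its core disc whose boundary runs along the top of its strands.

Thus $P$ has $k_0+k_1+k_2$ components, all contractible. We require that $\Sigma$ miss $P$.

The Kirby diagrams of [1] are drawings with $k_0=k_4=1$. There the pieces of $\Sigma$, called *sheets*, are products inside the handles and meet strands from the left or right, so in general position they miss $P$.

### States and their weights

Consider a family $a=(a_q,\gamma_f)$ of elements of $G$, where $q$ runs over arcs and vertices and $f$ over 2-handles. For an arc $q$ put $\mu_q=a_q\gamma_{f(q)}a_q^{-1}$.

For a 1-handle with feet $p,p'$, let $q_1,\dots,q_n$ be the arcs at $p$ in clockwise order, and $q_1',\dots,q_n'$ the matching arcs at $p'$. Put $\epsilon_i=1$ if $q_i$ leaves $p$, and $\epsilon_i=-1$ otherwise. We call $a$ a *state* if the following hold.

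- **(S1)** At each crossing, $a_{q'}=\mu_ra_q$. Here $r$ is the over-arc, and $q,q'$ are the under-arcs on its right and left respectively.
- **(S2)** At each 1-handle, $a_p^{-1}a_{q_i}=a_{p'}^{-1}a_{q_i'}$ for all $i$. Call this element $t_i$.
- **(S3)** At each 1-handle, $\prod_{i=1}^n t_i\,\gamma_{f(q_i)}^{\epsilon_i}\,t_i^{-1}=1$.

For an object $A$ let
$$\omega_A=\sum_\nu\phi_\nu\otimes\phi^\nu\in\mathcal C(\mathbf 1,A)\otimes\mathcal C(A,\mathbf 1),$$
where the two bases are dual under composition.

Given a state $a$ and simple objects $X_f\in\mathcal C_{\gamma_f}$, colour each arc $q$ by ${}^{a_q}X_{f(q)}$ and each crossing by $c^{\pm1}$, according to its sign. Colour the feet $p,p'$ of each 1-handle by
$$\sum_\nu{}^{a_p}\phi_\nu\otimes{}^{a_{p'}}\phi^\nu,\qquad\text{where}\quad\sum_\nu\phi_\nu\otimes\phi^\nu=\omega_{A_t},\quad A_t=\bigotimes_i{}^{t_i}X_{f(q_i)}^{\epsilon_i}.\tag{3}$$
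Here $X^{-1}$ means $X^*$. Conditions (S1) and (S2) make all sources and targets match.

Evaluate the resulting planar diagrams in the spherical category $\mathcal C$ and multiply over the 0-handles. Call the result $\langle a,X\rangle$. By naturality of $c$ and $\omega$, it depends only on the isomorphism classes of the $X_f$. Put
$$w(a)=\sum_{X:\ \deg X_f=\gamma_f}\ \langle a,X\rangle\prod_fd(X_f).$$

### Labellings of the 3-handles

Co-orient the spheres of $\Sigma$. A *labelling* $g$ assigns an element of $G$ to each sphere. The *holonomy* of a path is the product, from left to right, of the labels of the spheres it crosses, inverted at negative crossings.

Let $\ell_q$ be the line of sight from the eye to the top of an arc or vertex $q$. Let $m_f$ be the meridian of $f$ that starts on top, descends on the left and returns on the right. The holonomies $a_q$ of $\ell_q$ and $\gamma_f$ of $m_f$ form a state $a(g)$, by Lemma 1 below. Define
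$$S_{\mathcal C}(H)=\sum_gw(a(g)),\qquad W_{\mathcal C}(H)=\frac{S_{\mathcal C}(H)}{|G|^{k_4}\,D^{\,k_0-k_1+k_2}}.\tag{4}$$

This is the evaluation rule of [1, §§4–5]. The sheets covering an arc or vertex act on its colour, through $a_q$. The sheets incident to a 2-handle prescribe its degree $\gamma_f$. The order of these products, and the twists $t_i$ in (3), are forced by matching sources and targets. Folds of sheets contribute only coherence isomorphisms. Bärenz's number is
$$I_{\mathcal C}(K)=D^{k_1-k_2}S_{\mathcal C}(K)=|G|D\,W_{\mathcal C}(K).$$

## 3. Removing the group: proof of Proposition A

Consider pairs $(\xi,s)$, where $\xi$ is a principal $G$-bundle on $N$ and $s$ is a section over $P$. Such a pair assigns a holonomy to every path with ends in $P$. As above, holonomies multiply from left to right.

**Lemma 1.** *Taking the holonomies of the paths $\ell_q$ and $m_f$ is a bijection from isomorphism classes of pairs $(\xi,s)$ to states.*

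*Proof.* We assemble $N$ in three steps.

*Graph exteriors.* By Wirtinger's presentation, a bundle on the exterior of one graph, with a section at the eye, is the same as a family of holonomies $\mu_q$ around the arcs satisfying
$$\mu_{q'}=\mu_r\mu_q\mu_r^{-1}\ \text{ at crossings},\qquad\prod_i\mu_{q_i}^{\epsilon_i}=1\ \text{ at vertices}.$$
Extending the section to the top of every arc and vertex amounts to choosing the $a_q$ freely. At a crossing, the path from $q'$ to $q$ along the top of the under-strand has holonomy $a_{q'}^{-1}\mu_ra_q$. So the sections on $q$ and $q'$ join up exactly when (S1) holds. Given (S1), the crossing relation says that $\gamma_q:=a_q^{-1}\mu_qa_q$ equals $\gamma_{q'}$.

*1-handles.* Each 1-handle glues together two spheres with $n$ holes. On such a surface, consider a bundle with a section at the pole and at the top of each hole. It is determined, up to unique isomorphism, by the holonomies $a_p^{-1}a_{q_i}$ from the pole down to the holes and the holonomies $\gamma_{q_i}$ around them. So the gluing is possible, and then unique, exactly when (S2) holds and $\gamma_{q_i}=\gamma_{q_i'}$. Now $\gamma_q$ depends only on $f(q)$, and the vertex relation at either foot becomes (S3).

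*2-handles.* We have a section along the top curve of each 2-handle. The bundle and section extend uniquely over the disc that this curve bounds. The rest of the solid torus $D^2\times S^1$ is a 3-cell, over which the bundle extends uniquely. ∎

**Lemma 2.** *The weight $w$ of the state of $(\xi,s)$ depends only on $\xi$.*

*Proof.* It suffices to change $s$ on one component of $P$. For some $h\in G$, the effect is as follows.

- At an eye, every $a_q$ in that diagram becomes $ha_q$. This applies the functor ${}^h(-)$ to a closed diagram, which does not change its value.
- At a 1-handle, $a_p$ and $a_{p'}$ become $a_ph^{-1}$ and $a_{p'}h^{-1}$, and $A_t$ becomes ${}^hA_t$. Since ${}^h(-)$ preserves dual bases, (3) is unchanged.
- At a 2-handle $f$, the $a_q$ on its arcs become $a_qh^{-1}$, and $\gamma_f$ becomes $h\gamma_fh^{-1}$. The dimension-preserving substitution $X_f\mapsto{}^hX_f$ restores all colours. ∎

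Now let $\mathcal B=\mathcal C^G$. Its objects are objects $Y$ of $\mathcal C$ with isomorphisms $u_g\colon{}^gY\to Y$ satisfying $u_{gh}=u_g\circ{}^gu_h$. Its morphisms are those commuting with the $u_g$. Its braiding $Y\otimes Y'\to Y'\otimes Y$ is $(u'_g\otimes1)\circ c$ on the part of $Y$ of degree $g$.

Because the action is pivotal, $\mathcal B$ inherits the pivotal structure of $\mathcal C$, with the same traces. So $\mathcal B$ is spherical, hence ribbon, and its diagrams can be evaluated in $\mathcal C$. We regard $\mathcal B$ as crossed for the trivial group.

**Lemma 3.** *We have $\dim\mathcal B=|G|D$ and*
$$S_{\mathcal B}(H)=|G|^{-2k_1}\sum_{\text{states }a}w(a).$$

*Proof.* For $X\in\mathcal C$ let $\operatorname{Ind}X=\bigoplus_{h\in G}{}^hX$, where $u_g$ sends ${}^g({}^hX)$ identically to the summand indexed by $gh$. Restriction to the summand $h=1$ gives $\mathcal B(\operatorname{Ind}X,Y)\cong\mathcal C(X,Y)$. Since $\sum_Xd(X)\dim\mathcal C(X,Y)=d(Y)$, it follows that
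$$\sum_{Y\in\mathcal B}d(Y)\,[Y]=\sum_{X\in\mathcal C}d(X)\,[\operatorname{Ind}X].\tag{5}$$
Taking dimensions gives $\dim\mathcal B=|G|D$.

By naturality of the braiding and of $\omega$, the evaluation in $\mathcal B$ is additive in the colour of each 2-handle. By (5), we may therefore compute $S_{\mathcal B}(H)$ by colouring each $f$ with $\operatorname{Ind}X_f$, weighting by $d(X_f)$, and summing over all simple $X_f\in\mathcal C$. Put $\gamma_f=\deg X_f$ and expand the diagrams in $\mathcal C$.

*Arcs.* Decompose the colour of each arc $q$ into its summands ${}^{a_q}X_{f(q)}$. This introduces a sum over $a_q\in G$.

*Crossings.* The braiding of $\mathcal B$ maps the summand ${}^{a_r}X\otimes{}^{a_q}X'$, by $c$, to the summand ${}^{\mu_ra_q}X'\otimes{}^{a_r}X$. So a crossing contributes $c^{\pm1}$ if (S1) holds, and zero otherwise.

*1-handles.* The object passing through a 1-handle is
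$$Y=\bigotimes_i(\operatorname{Ind}X_{f(q_i)})^{\epsilon_i}=\bigoplus_{t\in G^n}A_t.$$
The group $G$ acts on $\mathcal C(\mathbf 1,Y)$ by $\phi\mapsto u_h\circ{}^h\phi$, and dually on $\mathcal C(Y,\mathbf 1)$. The invariant subspaces are $\mathcal B(\mathbf 1,Y)$ and $\mathcal B(Y,\mathbf 1)$. Hence the element $\omega_Y$ for $\mathcal B$ is obtained from the one for $\mathcal C$ by averaging both factors:
$$\omega^{\mathcal B}_Y=\frac1{|G|^2}\sum_{a_p,a_{p'}\in G}\ \sum_{t\in G^n}(a_p\otimes a_{p'})\,\omega_{A_t}.$$
The term indexed by $(a_p,a_{p'},t)$ is the element (3). It lies in the summands with $a_{q_i}=a_pt_i$ and $a_{q_i'}=a_{p'}t_i$, which is (S2). It vanishes unless $A_t$ has trivial degree, which is (S3).

The expansion thus consists of the terms $\langle a,X\rangle\prod_fd(X_f)$, one for each state $a$ and each admissible $X$, with a factor $|G|^{-2}$ for each 1-handle. ∎

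*Proof of Proposition A.* A labelling $g$ is the same as an isomorphism class of pairs $(\xi,s')$, with $s'$ a section over $N\setminus\Sigma$: the labels are the jumps of $s'$ across the spheres. The family $a(g)$ is the state of $(\xi,s'|_P)$.

Using Lemma 2, sum $w(\xi)$ over isomorphism classes of triples $(\xi,s,s')$, where $s$ and $s'$ are chosen independently. Since $N$ is connected, neither kind of pair has a nontrivial automorphism. The components of $P$ and of $N\setminus\Sigma$ are simply connected, so every $\xi$ has $|G|^{k_0+k_1+k_2}$ sections $s$ and $|G|^{k_4}$ sections $s'$. Counting in two ways, and using Lemma 1, gives
$$|G|^{k_4}\sum_{\text{states }a}w(a)=|G|^{k_0+k_1+k_2}\,S_{\mathcal C}(H).$$
By Lemma 3, $S_{\mathcal B}(H)=|G|^{k_0-k_1+k_2-k_4}S_{\mathcal C}(H)$. Dividing by $(|G|D)^{k_0-k_1+k_2}$ gives $W_{\mathcal B}(H)=W_{\mathcal C}(H)$. ∎

## 4. The trivial group: proof of Proposition B

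Let $\mathcal B$ be any ribbon fusion category, and put $\Delta=\dim\mathcal B$ and $\Omega=\sum_Yd(Y)\,Y$.

Let $\Gamma\subset\partial M_1$ be a $\mathcal B$-coloured ribbon graph. A *cut system* is a finite family of disjoint 2-spheres, transverse to $\Gamma$, that cuts $\partial M_1$ into punctured 3-spheres. The belt spheres of the 1-handles are an example.

Identify each sphere with the boundary of a standard coupon ball. Cut along it, and cap the two sides with coupons coloured by $\omega$. Let $E(\Gamma)$ be the product of the Reshetikhin–Turaev evaluations in the resulting 3-spheres, summed over the dual bases.

*Adding a sphere to a cut system does not change $E$.* The new sphere splits one of the 3-spheres into two balls. Their contents evaluate to morphisms $\phi\colon\mathbf 1\to A$ and $\psi\colon A\to\mathbf 1$, and
$$\psi\phi=\sum_\nu(\psi\phi_\nu)(\phi^\nu\phi).\tag{6}$$

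Consequently two cut systems whose spheres are equal or disjoint give the same value: compare both with their union. Comparison with a parallel copy shows that the identifications with coupons do not matter.

Isotopic cut systems also give the same value. Indeed, divide the isotopy into steps so short that both ends of each step miss a common parallel copy, and perturb all these systems to be transverse to $\Gamma$. Equivalently, $E$ is invariant under isotopy of $\Gamma$. It also respects the relations of $\mathcal B$ in any ball, since the ball can be moved off the spheres.

Let $L$ be the framed attaching link of the 2-handles, coloured by $\Omega$. Definition (4) reads
$$W_{\mathcal B}(H)=\Delta^{-k_0+k_1-k_2}E(L).$$
This does not depend on the drawing. Since $\Omega$ is self-dual, it does not depend on the orientation of $L$. It remains to check slides and births.

**Slides of 1-handles.** These carry $(\partial M_1,L)$ along by a diffeomorphism and change only the cut system. Stop the slide when the moving foot is halfway along the other handle. The old and new belt spheres of that handle are then its cross-sections on either side of the foot. They are disjoint, so $E(L)$ is unchanged.

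**Slides of 2-handles.** This is the usual sliding property of $\Omega$ (compare [11]). By semisimplicity,
$$1_A=\sum_Yd(Y)\sum_\alpha\alpha\circ\alpha^\vee,\tag{7}$$
where $\alpha$ and $\alpha^\vee$ run over bases of $\mathcal B(Y,A)$ and $\mathcal B(A,Y)$ dual under the trace. Bending legs preserves this duality.

Bring a strand coloured $U$ along the band of the slide to a component coloured $\sum d(Y')Y'$, and insert (7) with $A=U^*\otimes Y'$. This creates two trivalent vertices, joined by a short edge $Y$ and a long edge $Y'$, with weight $d(Y)d(Y')$. Shrink the long edge by an isotopy. Now use (7) backwards with $A=U\otimes Y$, summing over $Y'$. The result is the slid link.

**Births.**

- A 0–1 pair adds a sphere to the cut system and preserves $k_1-k_0$.
- In a 1–2 pair, the new circle meets the new sphere once. Only the colour $\mathbf 1$ survives, and it contributes $1$. The difference $k_1-k_2$ is preserved.
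- A 2–3 pair adds a split 0-framed unknot. This multiplies $E(L)$ by $\Delta$ and raises $k_2$ by one.

The remaining moves involve only 3- and 4-handles, which do not appear in the formula. ∎

## 5. Triangulations: proof of Proposition C

### Cui's state sum

We recall the definition from [5, §3.1]. Label each edge $i<j$ by $g_{ij}\in G$, and put $g_{ji}=g_{ij}^{-1}$. Label each triangle $i<j<k$ by a simple object $X_{ijk}$ of degree $g_{ki}g_{ij}g_{jk}$. For each tetrahedron let
$$\phi_{ijkl}\colon X_{ikl}\otimes{}^{g_{lk}}X_{ijk}\to X_{ijl}\otimes X_{jkl}$$
run over a basis, and let $\bar\phi_{ijkl}$ run over the trace-dual basis of maps in the opposite direction.

The weight of a positively oriented 4-simplex $01234$ is the trace of the following composite, in which tensor signs and identities are omitted:
$$
\begin{aligned}
X_{034}\;{}^{g_{43}}X_{023}\;{}^{g_{43}g_{32}}X_{012}
&\xrightarrow{\ \phi_{0234}\ }X_{024}\;X_{234}\;{}^{g_{43}g_{32}}X_{012}\\
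&\xrightarrow{\ c\ }X_{024}\;{}^{g_{42}}X_{012}\;X_{234}\\
&\xrightarrow{\ \phi_{0124}\ }X_{014}\;X_{124}\;X_{234}\\
&\xrightarrow{\ \bar\phi_{1234}\ }X_{014}\;X_{134}\;{}^{g_{43}}X_{123}\\
&\xrightarrow{\ \bar\phi_{0134}\ }X_{034}\;{}^{g_{43}}X_{013}\;{}^{g_{43}}X_{123}\\
&\xrightarrow{\ {}^{g_{43}}\bar\phi_{0123}\ }X_{034}\;{}^{g_{43}}X_{023}\;{}^{g_{43}g_{32}}X_{012}.
\end{aligned}\tag{8}
$$
For a negatively oriented simplex, reverse the arrows, invert $c$, and exchange $\phi$ with $\bar\phi$.

Let $R$ be the sum, over all labels and bases, of $\prod d(X_{ijk})$ times the product of these weights. If $\mathcal T$ has $n_j$ simplices of dimension $j$, then
$$Z_{\mathcal C}(M;\mathcal T)=|G|^{-n_0}D^{n_0-n_1}R.$$
The dual handle decomposition has $k_j=n_{4-j}$. By (4), it suffices to draw it so that $S_{\mathcal C}(H_{\mathcal T})=R$. Using the dual decomposition follows Roberts [12]. The coordinates below come from the fact that the monotone paths on a simplex form a cube [3].

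### The drawing

For a simplex $F$ put $V_F=\mathbb R^F/\text{constants}$. In barycentric coordinates, the dual cell of $F$ is the set where the $x_i$ with $i\in F$ are all maximal. Its normal space is therefore $V_F$, and the belt sphere of its handle is the sphere of rays in $V_F$. In this sphere, a proper face $F'\subset F$ appears as the stratum where the maximum of $x$ is attained exactly on $F'$. For a 4-simplex, the vertices, edges, triangles and tetrahedra give regions, sheets, strands and feet respectively.

Assign real numbers $\tau_i$ to the vertices of $\mathcal T$, increasing with the order. In each $V_F$, take the ray of $\tau=(\tau_i)_{i\in F}$ as the eye, north pole or top, according as $\dim F=4,3$ or $2$. The lines of sight are $x+\lambda\tau$, with $\lambda$ decreasing from $+\infty$.

These choices commute with the restrictions $V_F\to V_{F'}$. Hence poles and longitudes match across each 1-handle, and the blackboard framing is the framing of each 2-handle. The four strands at a foot lie on different longitudes, as the diagram below shows. We choose an equator through their ends, the same for both feet. Finally, $P$ misses $\Sigma$ because $\tau$ has a unique maximum on each $F$.

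Let a path crossing from region $i$ to region $j$ have holonomy $g_{ij}$. Orient the 2-handle $ijk$ so that its meridian visits the regions $k,i,j,k$. Then $\gamma_{ijk}=g_{ki}g_{ij}g_{jk}$, which is Cui's degree condition.

### The diagram of a 4-simplex

Regard $x\in V_{01234}$ as five points $(\tau_i,x_i)$ in the plane, and consider their upper convex hull. As $\lambda$ decreases, the maximum of $x_i+\lambda\tau_i$ moves from right to left through the corners of the hull. So the line of sight meets one sheet, strand or foot for each edge of the hull, namely the one indexed by the points on that edge. Edges further to the right are nearer the eye.

For $j=1,2,3$ put
$$y_j=(\text{drop in slope of the hull at }\tau_j)-(\text{depth of the point }j\text{ below the hull}).$$
Both terms are nonnegative and at most one is nonzero. Any $y\in\mathbb R^3$ determines the hull, and then $x$, up to an affine function. The lines of sight are therefore parametrised by the sphere of rays in $y$-space.

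A line of sight meets the graph exactly when some $y_j=0$, so the diagram consists of the three coordinate great circles. Where only $y_j$ vanishes we see the strand $ijk$, with $i$ and $k$ the corners on either side of $j$. By our choice of meridian, the side $y_j<0$ is on its left.

Sweep the sphere by half great circles from $(-1,-1,-1)$ to $(1,1,1)$. Along a generic one, the points $1,2,3$ become corners one at a time, and each time a strand is crossed from left to right. One revolution gives:

| Order of corners | Strands crossed | Next intersection point | What lies there |
|---|---|---|---|
| 3, 2, 1 | 034, 023, 012 | $(-1,0,0)$ | foot 0234 |
| 2, 3, 1 | 024, 234, 012 | $(0,1,0)$ | 234 crosses over 012 |
| 2, 1, 3 | 024, 012, 234 | $(0,0,-1)$ | foot 0124 |
| 1, 2, 3 | 014, 124, 234 | $(1,0,0)$ | foot 1234 |
| 1, 3, 2 | 014, 134, 123 | $(0,-1,0)$ | foot 0134 |
| 3, 1, 2 | 034, 013, 123 | $(0,0,1)$ | foot 0123 |

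This is the diagram of the trace of (8). The sheets covering a strand or foot are the hull edges to its right. They contribute $g_{43}$ when its last vertex is $3$, and nothing when it is $4$. For the strand $012$ they contribute $g_{43}g_{32}$ or $g_{42}$, according as $3$ is a corner or not. These are exactly the group elements in (8).

To check the direction, note that where all $y_j>0$ we can write
$$x_i=\lambda\tau_i-\sum_jy_j\max(\tau_i-\tau_j,0)$$
modulo constants. The map from $(\lambda,y_1,y_2,y_3)$ to $(x_i-x_0)_{i=1}^4$ is triangular, with diagonal signs $+,-,-,-$. So for a positive simplex the coordinates $(y_1,y_2,y_3,\lambda)$ are positively oriented, and the eye sees the $y$-sphere from outside. The table runs clockwise about $(1,1,1)$, keeping that point on the right, and thus follows the direction of the strands. For a negative simplex the direction is reversed, as in Cui's definition.

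Finally, bending legs turns the trace-dual bases $\phi,\bar\phi$ of each tetrahedron into the dual bases in (3). Hence $S_{\mathcal C}(H_{\mathcal T})=R$ term by term. This proves Proposition C and completes the proof of the Theorem. ∎

**A check on (2).** Let $\mathbb Z_2$ act on the trivially graded category $\mathrm{Vec}_{\mathbb Z_3}$, either trivially or by inversion. Bärenz [1, §6] computes $I(S^1\times S^1\times S^2)=36$ and $18$ respectively. The equivariantisations are $\operatorname{Rep}\mathbb Z_6$ and $\operatorname{Rep}S_3$, for which $I$ counts homomorphisms from the fundamental group [2]. These two groups have $36$ and $18$ commuting pairs.
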